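# Optimal Decay of the Time Dependent Correlation Functions in the XX0 Heisenberg Chain, Uniformly in the State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse correlation functions of the infinite XX0 chain at distance $m$ and time $t$ are estimated for an arbitrary measurable distribution of quasiparticles. They are bounded by $C_\epsilon(3+|m|+|t|)^{-1/4+\epsilon}$, with one constant for all states. For even distributions, which include every temperature and magnetic field, $1/4$ is replaced by $1/3$. The best uniform exponent is found on every ray of the $(m,t)$ plane, for both classes of states. Unless the state is a finite union of Fermi seas, the correlators decay faster than any power.

## 1. Introduction

Fredholm determinants are the main source of precise information on dynamical correlators in models equivalent to free fermions. For the XX0 chain such representations were obtained by Colomo, Izergin, Korepin and Tognetti [1]. Their asymptotic analysis has since been carried out for a fixed state, with a weight that is analytic or is the indicator function of an interval.

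In this paper the determinant is estimated with no regularity assumption on the weight and uniformly in the state. This gives the slowest possible decay of the correlators in every direction of space-time.

The Hamiltonian is

$$H=-\sum_{x}\left[\sigma_x^{(x)}\sigma_x^{(x+1)}+\sigma_y^{(x)}\sigma_y^{(x+1)}+h\sigma_z^{(x)}\right].\tag{1.1}$$

The Jordan–Wigner transformation turns it into free fermions $c_x$ with energy $\varepsilon(p)=-4\cos p+2h$ [2]. Each measurable function $0\le\vartheta(p)\le1$ on the circle defines a stationary state, by Wick's theorem and

$$\langle c_x^\dagger c_y\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}\vartheta(p)e^{ip(y-x)}dp .\tag{1.2}$$

The Gibbs state has $\vartheta=(1+e^{\varepsilon/T})^{-1}$. For the ground state at $h=2\cos k_F$, $\vartheta$ is the indicator function of $[-k_F,k_F]$. Other weights describe generalized Gibbs ensembles and thermodynamic limits of excited eigenstates. The correlators under study are

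$$g_\pm(m,t)=\langle\sigma_\pm^{(m)}(t)\,\sigma_\mp^{(0)}\rangle .\tag{1.3}$$

In the ground state the equal-time correlator decays as $m^{-1/2}$ [3]. At fixed $T>0$ the exponential asymptotics were obtained in [4], and the space-like amplitude in [5]. Time dependent generalized sine kernels were analysed at zero temperature in [6]. The recent work [7] treats meromorphic weights and includes the constant term. Arbitrary stationary states were studied by hydrodynamic and effective form factor methods [8], and exponential equal-time bounds in a steady state were proved in [9]. In continuum models the neighbourhood of the Fermi velocity is described by the fourth Painlevé equation [10].

For the states they cover, these results are more precise than those below. They do not give a bound uniform in $T$ and $h$, or one valid for all $\vartheta$. To my knowledge no optimal bound of this kind was known, even at $t=0$. The difficulty is that Fermi points may merge, accumulate, or coincide with the stationary points of the phase.

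Three tools are borrowed. Bounding a determinant by a truncated series of positive traces, computed from a Hankel operator, comes from work on the orthogonality catastrophe [11] and goes back in spirit to [12]. Fermi points are selected by Boole's identity [13]. The lower bound uses the summation over low-lying form factors of [14].

The paper is arranged as follows. In Section 2 the determinant representation is written for arbitrary $\vartheta$, in a form that exhibits positivity. The results are stated in Section 3. In Section 4 the weight is approximated by a union of Fermi seas. The upper bound is derived in Section 5, and its consequences in Section 6. Optimality is proved in Section 7. Estimates for oscillatory integrals are collected in the Appendix.

## 2. Determinant Representation for an Arbitrary Distribution of Quasiparticles

Put

$$\Phi(p)=mp+4t\cos p,\qquad R=3+|m|+|t|,\qquad \ell=\log R,\qquad D=\frac1{2\pi}\int\vartheta\,dp .$$

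Until Section 6, constants $c,C>0$ do not depend on $\vartheta,h,m,t$. Distances between momenta are measured on the circle, and $\|\cdot\|_k$ is the Schatten norm.

Identify $\ell^2(\mathbb Z)$ with $L^2(dp/2\pi)$ by $f(p)=\sum_x f_xe^{-ipx}$. Let $s$ multiply $f_x$ by $1$ for $x\ge0$ and by $-1$ for $x<0$. Define

$$U=e^{-i\Phi}s\,e^{i\Phi}s,\qquad e_0=1,\qquad e_1=e^{2iht-i\Phi},\qquad \psi=s\,e^{i\Phi}.$$

Here $\psi$ is the function obtained by applying $s$ to the function $e^{i\Phi}$:

$$\psi(p)=\frac1{2\pi}\,\mathcal P\!\!\int\left(1-i\cot\frac{p-q}2\right)e^{i\Phi(q)}dq .\tag{2.1}$$

In the notation of [1], $\psi=G+iE$, where $G=\frac1{2\pi}\int e^{i\Phi}dp=i^mJ_m(4t)$.

The operator $U$ is unitary. In position space, $se^{i\Phi}s-e^{i\Phi}$ has entries $-2u_{x-y}$ when exactly one of $x,y$ is negative, and zero otherwise. Here $u_n$ are the Fourier coefficients of $e^{i\Phi}$. Hence $U-1$ is of trace class. Summing a geometric series for each value of $x-y$ gives its kernel with respect to $dq/2\pi$:

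$$(U-1)(p,q)=2e^{-i\Phi(p)}\,\frac{\psi(p)-\psi(q)}{1-e^{-i(p-q)}} .\tag{2.2}$$

Introduce the operators

$$Y=1+\sqrt\vartheta\,(U-1)\sqrt\vartheta,\qquad X=\sqrt{1-\vartheta}\,(U-1)\sqrt\vartheta .$$

The correlators are then

$$\begin{aligned}
g_-&=\partial_z\det\left(Y+z\sqrt\vartheta\,|e_1\rangle\langle e_0|\sqrt\vartheta\right)\Big|_{z=0},\\
g_+&=e^{-2iht}G\det Y-\partial_z\det\left(Y+z\sqrt\vartheta\,|Ue_0\rangle\langle U^*e_1|\sqrt\vartheta\right)\Big|_{z=0}.
\end{aligned}\tag{2.3}$$

This is a version of the representation of [1]. To derive it for arbitrary $\vartheta$, let $\Gamma$ denote second quantization. The two Jordan–Wigner strings multiply to $\Gamma(U)$, so

$$g_-=\langle c^\dagger(e_1)\Gamma(U)c(e_0)\rangle,\qquad g_+=\langle c(e_1)\Gamma(U)c^\dagger(e_0)\rangle .$$

Now use

$$\begin{gathered}
\langle\Gamma(A)\rangle=\det(1+\vartheta(A-1)),\qquad \Gamma(U+z|f\rangle\langle k|)=\Gamma(U)+z\,c^\dagger(f)\Gamma(U)c(k),\\
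c(e_1)\Gamma(U)c^\dagger(e_0)=\langle e_1,Ue_0\rangle\Gamma(U)-c^\dagger(Ue_0)\Gamma(U)c(U^*e_1),
\end{gathered}$$

together with $\langle e_1,Ue_0\rangle=\langle e_1,e_0\rangle=e^{-2iht}G$. For the dynamics of a finite open chain these are identities between matrices. As the chain grows, the evolved spins converge in norm and $U-1$ converges in trace norm, because the one-particle propagator decays faster than exponentially. This proves (2.3).

Unitarity of $U$ gives

$$Y^*Y+X^*X=1,\qquad |\det Y|^2=\det(1-X^*X).\tag{2.4}$$

Let $1\ge\xi_1\ge\xi_2\ge\dots$ be the singular values of $X$, and put

$$\Pi=\prod_{j\ge2}(1-\xi_j^2)^{1/2}\le\exp\tfrac12\left(1-\|X\|_2^2\right).\tag{2.5}$$

The derivative of $\det(Y+z|f\rangle\langle k|)$ has modulus at most $\|f\|\|k\|\Pi$. For invertible $Y$ this follows from its value $\det Y\,\langle k,Y^{-1}f\rangle$, and in general by continuity.

Moreover $|Ue_0|=|\psi|$ and $|U^*e_1|=|se^{-i\Phi}|$. Both functions are bounded by $C\ell$, since $|e^{i\Phi(q)}-e^{i\Phi(p)}|\le\min(2,CR|p-q|)$ in (2.1). Therefore

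$$|g_\pm(m,t)|\le\left(|G|+C\ell^2D\right)\Pi .\tag{2.6}$$

## 3. Bounds for the Correlators and Their Optimal Exponents

The phase $\Phi$ varies by an amount of order one on the scale $\eta(p)=1/\nu(p)$, where

$$\nu(p)=\max\left\{1,\ |m-4t\sin p|,\ |4t\cos p|^{1/2},\ |t|^{1/3}\right\}.\tag{3.1}$$

Put $\eta_*=\max_p\eta(p)$. Considering separately $|m|\ge8|t|$ and $|m|<8|t|$, one finds $c/R\le\eta\le\eta_*\le CR^{-1/3}$.

**Theorem 1.** *For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $\vartheta,h,m,t$,*

$$|g_\pm(m,t)|\le C_\epsilon R^\epsilon(\eta_*+B),\qquad B=\max_{a,b}\left[\,|a-b|^2\eta(a)\eta(b)\right]^{1/4}.\tag{3.2}$$

*If $\vartheta$ is even, the maximum may be restricted to $b=-a$.*

A ray is a sequence $(m,t)=(nm_1,nt_1)$, $n=1,2,\dots$, with $m_1\in\mathbb Z$ and $(m_1,t_1)\ne(0,0)$. Its velocity is $v=|m_1/t_1|\in[0,\infty]$. The light cone is $v=4$.

**Theorem 2.** *For all $\vartheta,h,m,t$,*

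$$|g_\pm(m,t)|\le C_\epsilon R^{-1/4+\epsilon}.\tag{3.3}$$

*For even $\vartheta$, and in particular for all temperatures and fields,*

$$|g_\pm(m,t)|\le C_\epsilon R^{-1/3+\epsilon}.\tag{3.4}$$

*On each ray $|g_\pm|\le Cn^{-\alpha+\epsilon}$, where $C$ depends only on $\epsilon$ and the ray, and $\alpha$ is given by the table.*

| | $v=0$ | $0<v<4$ | $v=4$ | $4<v\le\infty$ |
|---|---|---|---|---|
| all $\vartheta$ | $1/4$ | $1/4$ | $1/3$ | $1/2$ |
| even $\vartheta$ | $1/2$ | $3/8$ | $1/3$ | $1/2$ |

*Every entry is optimal: on each ray there is a Fermi sea for which $\limsup_n n^\alpha|g_+|>0$. For the second row it can be taken to be the ground state in a suitable field.*

At fixed $(m,t)$ the correlators are continuous as $T\to0$. So the second row is also optimal for bounds uniform in $T>0$ and $h$. At $t=0$ the theorem says that no state (1.2) has a smaller decay exponent than the ground state. It is not decided here whether the factor $R^\epsilon$ can be removed.

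**Theorem 3.** *Suppose $\vartheta$ is not almost everywhere equal to the indicator function of a finite, possibly empty, union of arcs. Then $g_\pm(m,t)=O(R^{-A})$ for every $A$, uniformly in the direction of $(m,t)$.*

The proofs use four estimates from the Appendix. Put

$$\tau=\max\{1,|\Phi''|^{1/2},|t|^{1/3}\},\qquad \mathcal B=\{p:|\Phi'(p)|<\ell^3\tau(p)\},\qquad \psi_0=-\operatorname{sgn}(\Phi')\,e^{i\Phi},$$

with $\operatorname{sgn}0=1$. Thus $\nu=\max(|\Phi'|,\tau)$. The estimates are:

$$\nu(q)\le4\nu(p)\max\{1,|p-q|\nu(p)\}^2;\tag{3.5}$$

$$\Big|\int_Je^{i\Phi}\Big|\le C\eta_*,\qquad \Big|\int_Je^{i\Phi}\Big|\le C\rho\,(\rho\nu(p))^{-1/3}\ \text{ if }J\subset[p-\rho,p+\rho],\ \rho\le\pi;\tag{3.6}$$

$$\mathcal B\text{ consists of at most }C\text{ arcs},\qquad\int_{\mathcal B}\nu\,dp\le C\ell^7;\tag{3.7}$$

$$|\psi-\psi_0|\le C\ell^{-1/2}\quad\text{outside }\mathcal B.\tag{3.8}$$

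In (3.6), $J$ is any arc. The same bounds hold for $\psi_0$, since $\Phi'$ changes sign at most twice. In particular $|G|\le C\eta_*$.

## 4. Reduction to a Finite Number of Fermi Points

Since $|g_\pm|\le1$, only large $R$ need be considered. If $\|X\|_2^2>\ell^2$, then (2.5) and (2.6) give a bound smaller than any power of $R$, and nothing remains to be proved. So assume $\|X\|_2^2\le\ell^2$.

In this Section it is shown that there is a union $\Omega$ of $\kappa$ disjoint closed arcs, even if $\vartheta$ is even, such that

$$\kappa\le C\ell^7,\qquad\int|\vartheta-1_\Omega|\,\nu\,dp\le C\ell^7.\tag{4.1}$$

Put $d(x,y)=x(1-y)+y(1-x)$. By (2.2),

$$\|X\|_2^2=\frac1{8\pi^2}\iint d(\vartheta(p),\vartheta(q))\,\frac{|\psi(p)-\psi(q)|^2}{\sin^2\frac12(p-q)}\,dp\,dq .\tag{4.2}$$

Divide the circle into consecutive cells $I_j$ with a common value of $\int_{I_j}\nu$ lying in $[0.5,\,0.55]$. Applying (3.5) in both directions shows that $\nu(q)$ is comparable to $\nu(p)$ for $|p-q|\le\eta(p)$. Four consecutive cells are therefore covered by a bounded number of such intervals, and $\nu$ is comparable to $1/|I_j|$ on $I_j\cup\dots\cup I_{j+3}$.

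Call $j$ regular if these four cells avoid $\mathcal B$. By (3.7), at most $C\ell^7$ indices are irregular.

For regular $j$, the derivative $\Phi'$ has constant sign and modulus $\nu$ on the four cells. If $p\in I_j\cup I_{j+1}$ and $q\in I_{j+3}$, the phase difference thus lies between $0.5$ and $2.2$. By (3.8), $|\psi(p)-\psi(q)|\ge c$.

Let $\vartheta_j$ be the average of $\vartheta$ over $I_j$. As $d$ is affine in each argument, (4.2) gives

$$\sum_{j\ \rm regular}\left[d(\vartheta_j,\vartheta_{j+3})+d(\vartheta_{j+1},\vartheta_{j+3})\right]\le C\ell^2.\tag{4.3}$$

Let $\Omega$ be the union of the closed cells with $\vartheta_j>1/2$. Note that

$$d(x,y)=\tfrac12-\tfrac12(1-2x)(1-2y)\ge\min(x,1-x).$$

If exactly one of $I_j,I_{j+1}$ belongs to $\Omega$, the corresponding bracket in (4.3) is at least $1/2$. This bounds $\kappa$. Also

$$\int_{I_j}|\vartheta-1_\Omega|\,\nu\le C\min(\vartheta_j,1-\vartheta_j)\le C\,d(\vartheta_j,\vartheta_{j+3}).$$

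Each irregular cell contributes at most $C$, so (4.1) follows.

Suppose now that $\vartheta$ is even. By (3.1), $\nu(p)\ge\nu(-p)$ throughout one of the half-circles $[0,\pi]$, $[-\pi,0]$. Keep $\Omega$ on that half-circle and extend it by reflection. Both bounds in (4.1) are preserved.

## 5. Derivation of the Upper Bound

The global spin flip interchanges $g_+$ and $g_-$, changes the sign of $h$, and replaces $\vartheta(p)$ by $1-\vartheta(\pi-p)$. It preserves evenness. One may therefore assume $D\le1/2$.

If $\pi D\le\int|\vartheta-1_\Omega|$, then $D\le C\ell^7\eta_*$ by (4.1), and (3.2) follows from (2.6). Otherwise the length $\omega$ of $\Omega$ satisfies

$$\pi D<\omega<3\pi D\le3\pi/2 .$$

**Choice of two Fermi points.** Write $\Omega=\bigcup_j[a_j,b_j]$. Boole's partial fraction expansion on the circle reads

$$\prod_j\frac{\sin\frac12(x-b_j)}{\sin\frac12(x-a_j)}=\cos\frac\omega2-\sum_j\gamma_j\cot\frac{x-a_j}2,\qquad\sum_j\gamma_j=\sin\frac\omega2 .$$

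The constant term and the sum rule follow by letting $x\to\pm i\infty$. Taking residues gives, for all small $r>0$,

$$\gamma_j=\sin\frac r2\,\exp\left(\frac12\int_{\Omega\setminus[a_j,a_j+r]}\cot\frac{x-a_j}2\,dx\right).$$

Choose $a=a_j$ with $\gamma_j\ge c\omega/\kappa$. On $|u|\le\pi$ one has $\frac12\cot\frac u2=1/u+O(1)$. The part of $\Omega$ with $u=x-a>\omega/2$ contributes at most $2$ to $\int du/u$. Hence $\log\gamma_j\le\log\omega+C-\mathcal M_a$, where

$$\mathcal M_a=\int_0^{\omega/2}\left[1_\Omega(a-u)+1_{\Omega^c}(a+u)\right]\frac{du}u\le\log\kappa+C.\tag{5.1}$$

By reflection there is also a right endpoint $b$ with

$$\mathcal M_b=\int_0^{\omega/2}\left[1_{\Omega^c}(b-u)+1_\Omega(b+u)\right]\frac{du}u\le\log\kappa+C.\tag{5.2}$$

For even $\Omega$ take $b=-a$.

These two points are separated. Indeed, for $2|a-b|<u<\omega/4$ the point $a+u$ contributes to $\mathcal M_a$ if it is outside $\Omega$, and to $\mathcal M_b$ if it is inside. Its distance from $b$ is at most $3u/2$. So $\log(\omega/8|a-b|)\le\mathcal M_a+\frac32\mathcal M_b$. Consequently, for a sufficiently small constant $c$,

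$$\rho:=c\,\omega\kappa^{-3}\le\min\{1,\ \omega/2,\ |a-b|/2\}.\tag{5.3}$$

**Comparison with the Carleman operator.** Put

$$\Lambda=\ell^{27},\qquad r=\Lambda\eta(a),\qquad L_a=\max\{0,\log(\rho/r)\}\le C\ell,$$

and define $L_b$ in the same way. Suppose $L_a>0$.

Let $X_a$ be the block of $X$ with $p=a-x$, $q=a+y$ and $r<x,y<\rho$. After removing unimodular factors in $x$ and in $y$, its kernel with respect to $dy$ is

$$\sqrt{1-\vartheta(a-x)}\ \frac{\psi(a-x)-\psi(a+y)}{2\pi\sin\frac12(x+y)}\ \sqrt{\vartheta(a+y)} .$$

Let $\mathcal K$ be the operator on $L^2(r,\rho)$ with kernel $1/\pi(x+y)$. The block is compared with the operator

$$\mathcal T(x,y)=\psi_0(a-x)\,\mathcal K(x,y)-\mathcal K(x,y)\,\psi_0(a+y).$$

Put $e=|\psi-\psi_0|$. Using $\int_r^\rho(x+y)^{-2}dy\le1/x$, one obtains

$$\|X_a-\mathcal T\|_2^2\le C+C\int_r^\rho\left[e(a-u)^2+e(a+u)^2+\vartheta(a-u)+1-\vartheta(a+u)\right]\frac{du}u .$$

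For $u\ge r$, (3.5) gives $\Lambda\le u\nu(a)\le4\max\{1,u\nu(a\pm u)\}^3$. It follows that

$$1/u\le C\ell^{-9}\nu(a\pm u).$$

The terms with $e^2$ contribute $O(1)$. Outside $\mathcal B$ this follows from (3.8), and on $\mathcal B$ from $e\le C\ell$ and (3.7). In the other terms, replacing $\vartheta$ by $1_\Omega$ costs $O(\ell^{-2})$ by (4.1), and what remains is at most $\mathcal M_a$. Thus

$$\|X_a-\mathcal T\|_2^2\le C\log\ell .\tag{5.4}$$

In logarithmic variables, $\mathcal K$ is convolution with $1/(2\pi\cosh\frac u2)$, restricted to an interval of length $L_a$. The Fourier transform of this function is $1/\cosh\pi y$, so $\|\mathcal K\|\le1$. The function is positive and has a finite first moment. Integrating first over a common translation of all variables in the trace therefore gives

$$\operatorname{tr}\mathcal K^{2k}=c_kL_a+O_k(1),\qquad c_k=\frac1{2\pi}\int_{\mathbb R}\frac{dy}{\cosh^{2k}\pi y}.\tag{5.5}$$

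Now expand $\operatorname{tr}(\mathcal T^*\mathcal T)^k$ according to the two terms of $\mathcal T$. The two products that use the same term throughout each give $\operatorname{tr}\mathcal K^{2k}$.

In every other product, some integration variable $z$ carries a single factor $\psi_0(a\pm z)$ or its conjugate. This factor multiplies a product $f(z)$ of two kernels $\mathcal K$, which satisfies $z|f'|\le2f$. By (3.6), its primitive vanishing at $z=r$ is at most $C\ell^{-9}z$. Integration by parts bounds the $z$ integral by

$$C\ell^{-9}\Big(\rho f(\rho)+\int_r^\rho f\Big).$$

Integrating over the other variables gives $C\ell^{-9}\left(\rho\,\mathcal K^{2k}(\rho,\rho)+\operatorname{tr}\mathcal K^{2k}\right)$. This is $O_k(1)$, since $\rho\,\mathcal K^{2k}(\rho,\rho)\le\rho\|\mathcal K(\rho,\cdot)\|^2\le1$. Hence

$$\|\mathcal T\|_{2k}^{2k}=2c_kL_a+O_k(1).$$

The triangle inequality, $\|\cdot\|_{2k}\le\|\cdot\|_2$ and (5.4) now yield

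$$\|X_a\|_{2k}^{2k}\ge2c_kL_a-C_k\,\ell^{1-1/2k}\sqrt{\log\ell}.\tag{5.6}$$

The same argument applies to the block $X_b$ with $p=b+x$, $q=b-y$. If $L_a$ or $L_b$ vanishes, the corresponding block is omitted.

**Summation of the traces.** By (5.3), the two blocks have disjoint rows and disjoint columns. The pinching inequality for Schatten norms gives

$$\|X\|_{2k}^{2k}\ge\|X_a\|_{2k}^{2k}+\|X_b\|_{2k}^{2k}.$$

All terms in the expansion of $-\log\Pi$ are nonnegative. So for each fixed $K$,

$$-2\log\Pi\ge\sum_{k=1}^K\frac{\|X\|_{2k}^{2k}-1}k\ge2(L_a+L_b)\sum_{k=1}^K\frac{c_k}k-o(\ell),$$

uniformly in $\vartheta$. The full series is

$$\sum_{k\ge1}\frac{c_k}k=\frac1{2\pi}\int_{\mathbb R}\log\coth^2\pi y\,dy=\frac14 .$$

Choosing $K$ large in terms of $\epsilon$, one gets

$$\Pi\le C_\epsilon R^{\epsilon/2}e^{-(L_a+L_b)/4}\le C_\epsilon R^{\epsilon/2}\left(\frac{\Lambda^2\eta(a)\eta(b)}{\rho^2}\right)^{1/4}.$$

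By (5.3), $D\rho^{-1/2}\le C\kappa^3|a-b|^{1/2}$. Substitute these bounds into (2.6) and absorb the powers of $\ell$ into $R^{\epsilon/2}$. This proves Theorem 1.

## 6. Exponents on the Rays and States without Power-Law Decay

Consider first the upper bounds of Theorem 2. By reflection and complex conjugation one may take $m,t\ge0$.

If $m\ge8t$, or on a fixed ray with $v>4$, then $\nu\ge cR$ everywhere. This gives the exponent $1/2$. In the remaining cases $t$ is comparable to $R$.

Let $\delta_p$ be the distance from $p$ to $\pi/2$, and order the points so that $\delta_a\le\delta_b$. Then $|a-b|\le2\delta_b$. There are three possibilities.

- If $\delta_b>3\pi/4$, then $\nu(b)\ge2t$.
- If $\delta_b\le3\pi/4$ and $\delta_a\ge\delta_b/2$, then both $\nu(a)$ and $\nu(b)$ are at least $c(t\delta_b)^{1/2}$.
- If $\delta_a<\delta_b/2$, then $|\Phi'(a)-\Phi'(b)|\ge ct\delta_b^2$.

In each case $\nu(a)\nu(b)\ge ct|a-b|^2$. So $B\le Ct^{-1/4}$, which proves (3.3).

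On the light cone, $\nu(b)\ge ct\delta_b^2$ and $\nu(a)\ge t^{1/3}$. This gives $B\le Ct^{-1/3}$.

For even $\vartheta$, take $a\in[0,\pi]$ and $b=-a$. Then $|a-b|\le\pi\sin a$ and $\nu(b)\ge4t\sin a$. Three lower bounds on $\nu(a)$ are available.

- The bound $\nu(a)\ge t^{1/3}$ always holds and gives (3.4).
- On a ray with $v<4$, one has $\nu\ge ct^{1/2}$ everywhere. Thus $\eta_*\le Ct^{-1/2}$ and $B\le Ct^{-3/8}$.
- For $m=0$, also $\nu(a)\ge4t\sin a$, so $B\le Ct^{-1/2}$.

All upper bounds in the table follow.

Turn now to Theorem 3, with $\vartheta$ fixed. By (2.5) and (2.6) it suffices to show that $\|X\|_2^2/\ell\to\infty$. One may again assume $\|X\|_2^2\le\ell^2$ and use (4.1).

Restrict (4.2) to $p,q\notin\mathcal B$ with $|p-q|>R^{-1/8}$. There

$$|\psi(p)-\psi(q)|^2\ge2-2\operatorname{Re}\psi_0(p)\overline{\psi_0(q)}-C\ell^{-1/2}.$$

After inserting this inequality, restore $\mathcal B$ to the domain, and replace $\vartheta$ by $1_\Omega$ in the oscillating term. By (3.7) and (4.1), these changes cost $O(\ell^7\eta_*R^{1/4})=o(1)$. The oscillating term is then of the same order, by (3.6) applied on each arc of $\Omega$. Consequently

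$$\|X\|_2^2\ge c\int_{R^{-1/8}}^{\pi}\frac{F(u)}{u}\,du-o(1),\qquad F(u)=\frac1u\int d(\vartheta(p),\vartheta(p+u))\,dp .$$

One has $d(x,y)\ge\min(x,1-x)$ and $d(x,y)\ge|x-y|$. If $\liminf_{u\to0}F(u)$ were finite, $\vartheta$ would therefore take only the values $0,1$ almost everywhere and have bounded variation. This is excluded by hypothesis. Hence $F(u)\to\infty$ as $u\to0$, and Theorem 3 is proved.

## 7. Lower Bound from the Form Factors on the Finite Lattice

Let $\vartheta$ be the indicator function of $[a,b]$, with $0<b-a<2\pi$. In this Section it is shown that, on any ray,

$$\frac1n\sum_{j=0}^{n-1}|g_+(jm_1,jt_1)|\ge c\,[\eta(a)\eta(b)]^{1/4}.\tag{7.1}$$

Here $\eta$ is evaluated at $(nm_1,nt_1)$, and constants may depend on $a,b$.

This implies the optimality assertions. For $m_1,t_1\ge0$ and $v<4$, let $k=\arcsin(v/4)$, and choose the sea as follows.

| Ray | Fermi sea | Orders of $\eta$ at the endpoints | $\alpha$ |
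|---|---|---|---|
| $v<4$ | $[k,\pi-k]$ | $n^{-1/2},\ n^{-1/2}$ | $1/4$ |
| $v=0$ or $v>4$ | $[-\pi/2,\pi/2]$ | $n^{-1},\ n^{-1}$ | $1/2$ |
| $0<v<4$ | $[-k,k]$ | $n^{-1},\ n^{-1/2}$ | $3/8$ |
| $v=4$ | $[-\pi/2,\pi/2]$ | $n^{-1},\ n^{-1/3}$ | $1/3$ |

The last three are ground states. Since $\alpha<1$, (7.1) rules out $g_+=o(n^{-\alpha})$.

To prove (7.1), take a periodic chain with an even number $M$ of sites, and put $\delta=2\pi/M$. Consider an eigenstate with $N$ consecutive momenta $p_j$ that fill $[a,b]$ as $M\to\infty$. Its correlator $g_+^M$ tends to $g_+$ at fixed $(m,t)$, because an evolved spin is approximated in norm by local operators uniformly in $M$.

The form factor expansion of [1, Sections 5 and 7] states that

$$g_+^M=e^{-2iht}\sum_{\{q\}}w(q)\,e^{i\sum\Phi(q_j)-i\sum\Phi(p_j)},\qquad w(q)=M^{-2N-1}\mathcal F^2 .\tag{7.2}$$

The sum is over sets of $N+1$ distinct momenta on the lattice shifted by $\delta/2$ from that of the $p_j$. The determinant $\mathcal F$ has rows $\left(\cot\frac{q_j-p_1}2,\dots,\cot\frac{q_j-p_N}2,1\right)$.

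Assign the charge $s_x=1$ to each $q_j$ and $s_x=-1$ to each $p_j$. Cauchy's determinant formula gives

$$w(q)=4^NM^{-2N-1}\exp\sum_{x\ne y}s_xs_y\log\left|2\sin\tfrac12(x-y)\right|,\tag{7.3}$$

where the sum is over ordered pairs.

Let $q^0$ be the set of consecutive momenta interlacing the $p_j$. For partitions $\lambda,\mu$, move its $i$-th rightmost point $\lambda_i$ steps to the right, and its $i$-th leftmost point $\mu_i$ steps to the left. Keep only partitions with

$$\delta|\lambda|\le c_0\eta(b),\qquad\delta|\mu|\le c_0\eta(a),\qquad c_0=\tfrac1{10}\min\{1,\ b-a,\ 2\pi-b+a\}.\tag{7.4}$$

Let $W(\lambda,\mu)$ be (7.3) with $2\sin\frac12(x-y)$ replaced by $x-y$. Uniformly under (7.4),

$$w\asymp W(\lambda,\mu)\asymp\frac{W(\lambda,\emptyset)\,W(\emptyset,\mu)}{W(\emptyset,\emptyset)},\tag{7.5}$$

where $\asymp$ means that the ratio is bounded above and below.

For the first relation, note that the charge distribution is one unit charge plus the derivative of a function with bounded $L^1$ norm. It is supported in an interval whose length stays away from $2\pi$. On the resulting range of $u=x-y$, the function $\log(2\sin\frac u2/u)$ is smooth. Two integrations by parts bound its contribution by a constant.

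For the second relation, the two displacements have primitives with $L^1$ norms $\delta|\lambda|$ and $\delta|\mu|$, and their supports are separated. The same argument bounds their mutual logarithmic energy.

Summing over the equally spaced charges of $q^0$ and $p$ gives $W(\emptyset,\emptyset)=r_N/M$, where

$$r_N=\left(\frac2\pi\right)^{2N}\prod_{j=1}^{2N}j^{\,2(-1)^j(2N+1-j)},\qquad\frac{r_N}{r_{N-1}}=\frac{\Gamma(N+1)^4}{N^2\,\Gamma(N+\frac12)^4}=1+\frac1{2N}+O(N^{-2}).$$

Here and below $\Gamma$ is Euler's function. Hence $W(\emptyset,\emptyset)\asymp M^{-1/2}$.

Next let $(\alpha_i|\beta_i)$ be the Frobenius coordinates of $\lambda$. In units of $\delta$, with $q^0=\{0,\dots,N\}$, the new particles are at $x_i=N+1+\alpha_i$ and the holes at $y_i=N-\beta_i$. Multiplying the factors that change gives

$$\frac{W(\lambda,\emptyset)}{W(\emptyset,\emptyset)}=\left[\det\frac1{\alpha_i+\beta_j+1}\ \prod_i\frac{\Gamma(\alpha_i+\frac32)\Gamma(\beta_i+\frac12)}{\pi\,\alpha_i!\,\beta_i!}\ \prod_i\frac{\gamma(x_i)}{\gamma(y_i)}\right]^2,$$

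with $\gamma(x)=\Gamma(x+1)/\Gamma(x+\frac12)$. The last product is at least $1$, since $\gamma$ is increasing.

By the hook and Giambelli formulae, the other factors equal $\pm S_\lambda$, where $S_\lambda$ is the Schur function with all power sums equal to $1/2$. Cauchy's identity [15, Chapter I] gives

$$\sum_\lambda S_\lambda^2z^{|\lambda|}=(1-z)^{-1/4},\qquad\text{so that}\qquad\sum_{|\lambda|\le j}S_\lambda^2\ge c\,j^{1/4}.$$

The left endpoint is treated in the same way. For large $M$, the states (7.4) therefore have total weight at least

$$c\,M^{-1/2}\,(M\eta(a))^{1/4}(M\eta(b))^{1/4}=c\,[\eta(a)\eta(b)]^{1/4}.\tag{7.6}$$

By (3.5), at $(m,t)=(nm_1,nt_1)$ their phases in (7.2) differ from that of $q^0$ by at most $8c_0<1$.

Thus $g_+^M(jm_1,jt_1)$ is the $j$-th Fourier coefficient of a positive measure with mass at least (7.6) within distance $1/n$ of one point. Integrate this measure against the Fejér kernel $\sum_{|j|<n}(1-|j|/n)e^{ijx}$ centred at that point. The kernel is nonnegative, and is at least $cn$ for $|x|\le1/n$. This gives (7.1) for $g_+^M$. Letting $M\to\infty$ completes the proof of Theorem 2.

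## Appendix: Estimates for Functions $\nu$ and $\psi$

For (3.5), put $\nu=\nu(p)$ and $u=|p-q|$. Since $|\Phi'''|\le4|t|\le4\nu^3$, Taylor's formula gives

$$|\Phi''(q)|\le\nu^2+4\nu^3u,\qquad|\Phi'(q)|\le\nu+\nu^2u+2\nu^3u^2 .$$

These inequalities imply the claim.

For (3.6), recall van der Corput's lemma [16, Chapter VIII]. If $|\Phi^{(k)}|\ge A$ on an interval, and $\Phi'$ is monotone when $k=1$, then $|\int e^{i\Phi}|\le C_kA^{-1/k}$. Comparisons between the first three derivatives of $\Phi$ split the circle into a bounded number of arcs, so the lemma may be applied piecewise.

One has $|\Phi''|+|\Phi'''|\ge4|t|$, and hence

$$\nu\le C\max\{1,|\Phi'|,|\Phi''|^{1/2},|\Phi'''|^{1/3}\}.$$

This gives the first bound in (3.6). For the second, put $Q(q)=\max_{1\le k\le3}\rho^k|\Phi^{(k)}(q)|$. Then $\rho^3|t|\le CQ(q)$, and Taylor's formula gives $Q(p)\le CQ(q)$ for $|p-q|\le\rho$. The integral is therefore at most $C\rho\min\{1,Q(p)^{-1/3}\}$. It remains to note that $\rho\nu(p)\le C(1+Q(p))$.

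For (3.7), observe that $\mathcal B$ is defined by three inequalities between trigonometric polynomials of bounded degree. It thus has a bounded number of components. On $\mathcal B$ one has $\nu\le\ell^3\tau$, so it suffices to bound $\int_{\mathcal B}\tau$ by $C\ell^4$. Split $\mathcal B$ according to the term that realizes $\tau$.

- The part with $\tau=1$ contributes at most $2\pi$.
- The part with $\tau=|t|^{1/3}$ contributes at most $C\ell^{3/2}$, because $\{|\Phi'|\le y\}$ has measure at most $C(y/|t|)^{1/2}$.
- On the part with $\tau=|\Phi''|^{1/2}$, one has $\tau\le2\ell^3|\Phi''|/(1+|\Phi'|)$. Its integral is at most $C\ell^4$, as $\Phi'$ has two intervals of monotonicity.

For (3.8), fix $p\notin\mathcal B$ and put

$$y=|\Phi'(p)|/\tau(p)\ge\ell^3,\qquad r=y^{1/2}/|\Phi'(p)|=y^{-1/2}/\tau(p).$$

On a dyadic interval at distance comparable to $\rho$ from $p$, the kernel in (2.1) has modulus and variation at most $C/\rho$. By (3.6), the region $|q-p|>r$ contributes at most $C(r\nu(p))^{-1/3}=Cy^{-1/6}$.

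For $|u|\le r$, one has

$$\Phi(p-u)=\Phi(p)-\Phi'(p)u+O(\tau^2u^2),\qquad 1-i\cot\tfrac u2=\frac2{iu}+O(1).$$

The remaining integral in (2.1) is therefore

$$-\frac{e^{i\Phi(p)}}\pi\int_{-r}^r\frac{\sin(\Phi'(p)u)}u\,du+O(\tau^2r^2+r)=\psi_0(p)+O(y^{-1/2}).$$

Since $y^{-1/6}\le\ell^{-1/2}$, this proves (3.8).
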